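\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The orthonormal Strichartz inequality on the torus]{A short proof of the orthonormal Strichartz inequality on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakamura's sharp Strichartz inequality for orthonormal systems on $\T^d$. It consists of one Weyl differencing with the Fej\'er weight and one trace expansion, and it uses no dispersive estimate, singular integral or fractional integration. The argument works directly at the critical point $q=\frac{d+1}{d-1}$, so it also removes the loss in the earlier estimates at that point for $d\ge2$.
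\end{abstract}

\maketitle

\section{Introduction and main results}

Call $p,q\in[1,\infty]$ admissible if $\frac2p+\frac dq=d$ and $(p,q,d)\ne(1,\infty,2)$. For such a pair, the Strichartz inequality \cite{Str,KT} bounds the density $|e^{it\Delta}f|^2$ in $L^p_tL^q_x(\R^{d+1})$ by a constant times $\|f\|_{L^2}^2$. This paper concerns its periodic version for orthonormal systems. We first recall the Euclidean theory of such systems and the periodic theory of one function. Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $d$.

\subsection{Orthonormal systems on $\R^d$}
In the $(\frac1q,\frac1p)$ plane, mark the admissible points
\[
A=\Big(\frac{d-1}{d+1},\frac d{d+1}\Big),\qquad B=(1,0),\qquad C=\Big(\frac{d-2}{d},1\Big)\quad(\text{the last for }d\ge3).
\]
Segments between them are written $[A,B]$, $(A,B]$ and so on. Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS} proved that on $(A,B]$ the norm of $\sum_j\lambda_j|e^{it\Delta}f_j|^2$ in $L^p_tL^q_x(\R^{d+1})$ is controlled by $\|\lambda\|_{\ell^{2q/(q+1)}}$, uniformly over orthonormal systems $(f_j)_j$. The sequence exponent is optimal. The estimate fails at $A$ \cite{FLLS}, where Hadama--Toyoshima \cite{HT} recently obtained a restricted-type substitute for $d\ge2$.

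\subsection{One function on the torus}
Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. As in \cite{N}, time is normalized so that
\[
e^{it\Delta}f(x)=\sum_{n\in\Z^d}\hat f(n)\,e(x\cdot n+t|n|^2).
\]
By periodicity, any other normalization changes only the constants. Let $P_{\le N}$ be the projection onto the frequencies in $S_{d,N}=\Z^d\cap[-N,N]^d$. The basic estimate is due to Bourgain for $d\le2$ and to Bourgain--Demeter in general.

\begin{theorem}[\cite{Bo,BD}]\label{t:BD}
Let $p_*=\frac{d+2}d$. For all $\varepsilon>0$, $N\ge1$ and $f\in L^2(\T^d)$,
\[
\big\||e^{it\Delta}P_{\le N}f|^2\big\|_{L^{p_*}(\T^{d+1})}\le C_{d,\varepsilon}N^\varepsilon\|f\|_{L^2}^2 .
\]
\end{theorem}

We do not use this result in the proof of the main theorem.

\subsection{Main results}
Nakamura \cite{N} asked for which $\alpha$ the inequality
\begin{equation}\label{e:ONS}
\Big\|\sum_j\lambda_j|e^{it\Delta}P_{\le N}f_j|^2\Big\|_{L^p_tL^q_x(\T^{d+1})}\le C_0N^\rho\|\lambda\|_{\ell^\alpha}
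\end{equation}
holds with one constant $C_0$ for all $N\ge1$, all $\lambda\in\ell^\alpha$ and all orthonormal systems $(f_j)_j$ in $L^2(\T^d)$. We prove the following.

\begin{theorem}\label{t:main}
Let $d\ge1$, $(\frac1q,\frac1p)\in[A,B]$ and $\rho=\frac1p$. Then \eqref{e:ONS} holds if and only if $\alpha\le\frac{2q}{q+1}$. In that case one may take $C_0=2^d\,10^{1/p}$.
\end{theorem}

On $(A,B]$ this is Nakamura's main estimate \cite[Theorem 1.5]{N}. At $A$ with $d=1$ it is \cite[Theorem 1.6]{N}, which has a separate proof there. At $A$ with $d\ge2$, the estimate was proved with an extra factor $N^\varepsilon$ in \cite[Theorem 5.1]{N}, and with an extra factor $\log N$ by Wang--Zhang--Zhang \cite[Section 3]{WZZ}. We have not found the estimate without loss in the literature.

The proof in \cite{N} cuts time into intervals of length $N^{-1}$, following Burq--G\'erard--Tzvetkov \cite{BGT}. On each interval it uses the dispersive estimate of Kenig--Ponce--Vega \cite{KPV} and the method of \cite{FS}. That method interpolates an analytic family of truncated space-time kernels, with the Hardy--Littlewood--Sobolev inequality on one boundary line and a singular integral bound on the other. The proof in \cite{WZZ}, valid on compact manifolds, has the same structure. The abstract theorem of \cite{HT} also starts from a dispersive estimate, and it is proved by counting eigenvalues after several decompositions.

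Our proof needs none of these tools. The square of the one-dimensional kernel has a majorant $m(t)$, independent of the space variable, with $\int_\T m\le10N$. This follows in a few lines from the positivity of the Fej\'er kernel. We then expand the trace of the $(d+1)$st power of the dual operator and bound the resulting integral by the arithmetic--geometric mean inequality. The only facts we quote are H\"older's inequality and the three lines theorem for Schatten norms.

The ingredients have precedents. The trace expansion, with a Schatten bound for each pair of consecutive times, comes from \cite{FLLS}. There the power is $d+2$, and the time integral requires a multilinear Hardy--Littlewood--Sobolev inequality. See \cite{JXZ} for a recent use of trace expansions with radial data. The differencing is Weyl's \cite{W}, and the square of the kernel is also expanded in the proof of \cite[Theorem 1.6]{N}. Our treatment of the time integral is an elementary relative of Finner's inequality \cite{Fi}. What we add is the observation that, for the power $d+1$, the first moment of $m$ is all that is needed.

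For completeness we also include \cite[Theorem 1.4]{N}.

\begin{theorem}\label{t:pure}
Let $d\ge1$, $p=q=p_*$ and $0<\rho\le\frac1{p_*}$. Then \eqref{e:ONS} holds if $\alpha<\frac d{d-\rho}$ and fails if $\alpha>\frac d{d-\rho}$.
\end{theorem}

With $\alpha=1$ this statement contains Theorem \ref{t:BD}, so here, as in \cite{N}, we quote that theorem. The deduction takes three lines and we claim no novelty for it; compare \cite[Corollary 1]{WZZ} and the alternative proof of Hadama--Rout \cite{HR}.

Section 2 contains two standard lemmas, and Section 3 proves both theorems. Section 4 is not needed for them. It shows that for $d\ge3$ the same method also covers the segment $[A,C]$.

\section{Preliminaries}

In proving \eqref{e:ONS} we may assume that $N$ is an integer, that $\lambda_j\ge0$, and, by monotone convergence, that the system is finite. We write
\[
\varrho_\lambda=\sum_j\lambda_j|e^{it\Delta}P_{\le N}f_j|^2 ,
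\]
which is then a non-negative continuous function on $\T^{d+1}$.

Let $\Sch^r$ be the Schatten class on $L^2(\T^d)$. Thus $\|S\|_{\Sch^r}^r=\Tr|S|^r$, the $\Sch^\infty$ norm is the operator norm, and the $\Sch^2$ norm is the $L^2$ norm of the kernel. We use two textbook facts \cite[Theorems 2.8 and 2.9]{Si}.
\begin{itemize}
\item (H\"older) If $\sum_i\frac1{r_i}=1$, then $|\Tr(S_1\cdots S_k)|\le\prod_i\|S_i\|_{\Sch^{r_i}}$.
\item (Three lines) Let $S(z)$ be an entire operator-valued function, bounded on $0\le\operatorname{Re}z\le1$. If $\|S(z)\|_{\Sch^\infty}\le1$ for $\operatorname{Re}z=0$ and $\|S(z)\|_{\Sch^2}\le M_1$ for $\operatorname{Re}z=1$, then $\|S(2/r)\|_{\Sch^r}\le M_1^{2/r}$ for $2\le r<\infty$.
\end{itemize}

The first lemma is of Kato--Seiler--Simon type, like the one used in \cite{FLLS}.

\begin{lemma}\label{l:KSS}
Let $L$ be an operator on $L^2(\T^d)$ of norm at most $1$ whose kernel is bounded in modulus by $M$. For continuous $V_1,V_2>0$ on $\T^d$ and $2\le r<\infty$,
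\[
\big\|V_1^{1/2}LV_2^{1/2}\big\|_{\Sch^r}\le M^{2/r}\|V_1\|_{L^{r/2}}^{1/2}\|V_2\|_{L^{r/2}}^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply the three lines theorem to $S(z)=V_1^{rz/4}LV_2^{rz/4}$. For $\operatorname{Re}z=0$ the outer factors are unitary. For $\operatorname{Re}z=1$ the kernel has $L^2$ norm at most $M(\int V_1^{r/2})^{1/2}(\int V_2^{r/2})^{1/2}$.
\end{proof}

\begin{lemma}\label{l:convex}
The set of $(\frac1p,\frac1q,\frac1\alpha,\rho,\log C_0)$ for which \eqref{e:ONS} holds is convex.
\end{lemma}

\begin{proof}
If $\frac1\alpha=\frac\theta{\alpha_1}+\frac{1-\theta}{\alpha_2}$, then H\"older's inequality in $j$ gives the pointwise bound
\[
\varrho_\lambda\le(\varrho_{\lambda^{\alpha/\alpha_1}})^\theta(\varrho_{\lambda^{\alpha/\alpha_2}})^{1-\theta}.
\]
Now apply H\"older's inequality in $x$ and $t$, and note that $\|\lambda^{\alpha/\alpha_i}\|_{\ell^{\alpha_i}}=\|\lambda\|_{\ell^\alpha}^{\alpha/\alpha_i}$.
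\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:pure}}

\subsection{The necessary condition}
As in \cite{N}, take the system $e(n\cdot x)$, $n\in S_{d,N}$, with all coefficients equal to $1$. Then \eqref{e:ONS} reads $(2N+1)^d\le C_0N^\rho(2N+1)^{d/\alpha}$. Letting $N\to\infty$ gives $\frac1\alpha\ge1-\frac\rho d$. For an admissible pair and $\rho=\frac1p$, the right side equals $\frac{q+1}{2q}$. This proves the negative statements in both theorems.

\subsection{Proof of Theorem \ref{t:main}}
Put
\[
\phi(n)=\Big(1-\frac{|n|}{2N}\Big)_+,\qquad k(y,t)=\sum_{n\in\Z}\phi(n)\,e(yn+tn^2).
\]
The Fej\'er kernel $F(\theta)=\sum_n\phi(n)e(n\theta)=\frac1{2N}\big(\frac{\sin2\pi N\theta}{\sin\pi\theta}\big)^2$ satisfies $0\le F\le2N$ and $\int_\T F=1$. The same is therefore true of $F*F$.

\begin{lemma}\label{l:weyl}
The function $m(t)=\sum_{|h|<4N}(F*F)(2ht)$ satisfies
\[
|k(y,t)|^2\le m(t)\quad\text{for all }y,t\in\T,\qquad \int_\T m(t)\dd t\le10N .
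\]
\end{lemma}

\begin{proof}
Expand the square and insert $\phi(n+h)=\int_\T F(\eta)e(-(n+h)\eta)\dd\eta$:
\begin{align*}
|k(y,t)|^2&=\sum_{|h|<4N}e(yh+th^2)\sum_n\phi(n+h)\phi(n)\,e(2hnt)\\
&=\sum_{|h|<4N}e(yh+th^2)\int_\T e(-h\eta)F(\eta)F(2ht-\eta)\dd\eta .
\end{align*}
Since $F\ge0$, this is at most $m(t)$. In $\int_\T m$, the term $h=0$ contributes at most $2N$, and each of the other $8N-2$ terms contributes $1$.
\end{proof}

We now prove the estimate at the point $A$.

\begin{proposition}\label{p:A}
Let $r=d+1$. Then
\[
\|\varrho_\lambda\|_{L^{r'}_tL^{(r/2)'}_x(\T^{d+1})}\le2^d(10N)^{d/r}\|\lambda\|_{\ell^{r'}} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} Since $\varrho_\lambda\ge0$, it suffices by duality and density to bound $\int V\varrho_\lambda$ for continuous $V>0$ on $\T^{d+1}$ with $\|V\|_{L^r_tL^{r/2}_x}\le1$. Write $V_t=V(\cdot,t)$ and $v(t)=\|V_t\|_{L^{r/2}}$, so that $\int_\T v^r\le1$. Let $\Phi$ be the Fourier multiplier with symbol $\phi(n_1)\cdots\phi(n_d)$, and set
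\[
E_t=V_t^{1/2}e^{it\Delta}\Phi^{1/2},\qquad T=\int_\T E_t^*E_t\dd t .
\]
The operator $T$ is non-negative and has finite rank. The symbol of $\Phi$ is at least $2^{-d}$ on $S_{d,N}$, so $P_{\le N}=\Phi^{1/2}Q$ for a self-adjoint multiplier $Q$ with $\|Q\|^2\le2^d$. With $\gamma=\sum_j\lambda_j|f_j\rangle\langle f_j|$, H\"older's inequality gives
\begin{equation}\label{e:dual}
\int_{\T^{d+1}}V\varrho_\lambda=\sum_j\lambda_j\langle TQf_j,Qf_j\rangle=\Tr(\gamma QTQ)\le2^d\|\lambda\|_{\ell^{r'}}(\Tr T^r)^{1/r}.
\end{equation}
It remains to show that $\Tr T^r\le(10N)^d$.

\emph{Step 2: the trace.} We have $E_tE_s^*=V_t^{1/2}e^{i(t-s)\Delta}\Phi\,V_s^{1/2}$. The operator $e^{i(t-s)\Delta}\Phi$ has norm at most $1$. Its kernel is $\prod_{l=1}^dk(x_l-y_l,t-s)$, which is bounded by $m(t-s)^{d/2}$ by Lemma \ref{l:weyl}. Hence Lemma \ref{l:KSS} gives
\[
\|E_tE_s^*\|_{\Sch^r}\le v(t)^{1/2}\,m(t-s)^{d/r}\,v(s)^{1/2}.
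\]
Read indices modulo $r$ and put $m_i=m(t_i-t_{i+1})$. By cyclicity of the trace and H\"older's inequality,
\begin{equation}\label{e:cycle}
\begin{split}
\Tr T^r&=\int_{\T^r}\Tr\big[(E_{t_1}E_{t_2}^*)(E_{t_2}E_{t_3}^*)\cdots(E_{t_r}E_{t_1}^*)\big]\dd t_1\cdots\mathrm{d}t_r\\
&\le\int_{\T^r}\prod_{i=1}^rv(t_i)\,m_i^{d/r}\dd t_1\cdots\mathrm{d}t_r .
\end{split}
\end{equation}

\emph{Step 3: the time integral.} Because $d=r-1$, the integrand is a geometric mean:
\[
\prod_{i=1}^rv(t_i)\,m_i^{d/r}=\prod_{l=1}^r\Big(v(t_l)^r\prod_{i\ne l}m_i\Big)^{1/r}\le\frac1r\sum_{l=1}^rv(t_l)^r\prod_{i\ne l}m_i .
\]
Integrate the $l$th term in the order $t_{l+1},t_{l+2},\dots,t_{l+r-1},t_l$. Each of the first $r-1$ integrations produces a factor $\int_\T m$, and the last produces $\int_\T v^r\le1$. Therefore
\[
\Tr T^r\le\Big(\int_\T m\Big)^{r-1}\le(10N)^d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
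At $A$ we have $p=\frac{2q}{q+1}=r'$, $q=(r/2)'$ and $\frac1p=\frac dr$, so Proposition \ref{p:A} is the desired estimate. At $B$, conservation of the $L^2$ norm gives $\|\varrho_\lambda\|_{L^\infty_tL^1_x}\le\|\lambda\|_{\ell^1}$. The quantities $\rho=\frac1p$, $\frac1\alpha=\frac12+\frac1{2q}$ and $\log(2^d10^{1/p})$ are affine in $(\frac1q,\frac1p)$. Thus Lemma \ref{l:convex} gives \eqref{e:ONS} with $\alpha=\frac{2q}{q+1}$ on all of $[A,B]$. Smaller $\alpha$ follow from the inclusions between the spaces $\ell^\alpha$.
\end{proof}

\begin{remark}
On $\R^d$ the role of $m(t)$ is played by $|t|^{-1}$, which is not integrable, and Step 3 diverges. This is consistent with the failure of the Euclidean estimate at $A$.
\end{remark}

\subsection{Proof of Theorem \ref{t:pure}}
Take $p=q=p_*$. Theorem \ref{t:BD} and the triangle inequality give \eqref{e:ONS} with $(\alpha,\rho)=(1,\varepsilon)$. Bessel's inequality gives $\sum_j|e^{it\Delta}P_{\le N}f_j(x)|^2\le(2N+1)^d$, and hence \eqref{e:ONS} with $(\alpha,\rho)=(\infty,d)$. By Lemma \ref{l:convex}, \eqref{e:ONS} holds with exponent $d(1-\frac1\alpha)+\frac\varepsilon\alpha$ for every $\alpha\ge1$. If $\alpha<\frac d{d-\rho}$, this exponent is less than $\rho$ for small $\varepsilon$. \qed

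\section{Beyond the critical point}

The segment $[A,C]$ was left open in \cite{N}; partial results are \cite[Theorem 5.1]{N} and \cite[Corollary 2]{WZZ}. A higher moment of $m$ settles it for $d\ge3$.

\begin{theorem}\label{t:beyond}
Let $d\ge3$, $(\frac1q,\frac1p)\in[A,C]$ and $\rho=\frac1p$. Then \eqref{e:ONS} holds if and only if $\alpha\le\frac{2q}{q+1}$.
\end{theorem}

The next lemma is a level set estimate of a classical kind; compare \cite[Lemma 2.10]{BCS}. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$.

\begin{lemma}\label{l:moment}
We have $\|m\|_{L^{3/2}(\T)}\lesssim N$.
\end{lemma}

\begin{proof}
The bound $F(\theta)\lesssim N(1+N\|\theta\|)^{-2}$ passes to $F*F$, because $\int F=1$ and one of $\|\eta\|$, $\|\theta-\eta\|$ is at least $\|\theta\|/2$. Let $\delta=\frac1{32N}$ and
\[
R(\theta)=\#\{h\in\Z:\ |h|<8N,\ \|h\theta\|\le\delta\}.
\]
Taking differences, we see that an arc of length $\delta$ contains $h\theta$ for at most $R(\theta)$ values of $h$ with $|h|<4N$. Summing over a partition of $\T$ into such arcs gives $m(t)\lesssim NR(2t)$.

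Fix $\theta\in[0,1)$. To each $h$ counted by $R(\theta)$ attach the integer $a$ with $|h\theta-a|\le\delta$. Two such pairs satisfy $|ha'-h'a|\le16N\delta<1$, and so $ha'=h'a$. Suppose that $R(\theta)>2\nu$ for an integer $\nu\ge1$. Then the pairs $(h,a)$ are integer multiples of a single vector $(b,c)\in\Z^2$ with $b\ge1$, and one of the multipliers has modulus at least $\nu$. Hence $b\le8N/\nu$ and $\|b\theta\|\le\delta/\nu$. It follows that
\[
|\{\theta:R(\theta)>2\nu\}|\le\frac{8N}\nu\cdot\frac{2\delta}\nu=\frac1{2\nu^2},
\]
and therefore $\int_\T R^{3/2}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:beyond}]
Necessity was shown in Section 3.1. The inequalities \eqref{e:dual} and \eqref{e:cycle} hold for every integer $r\ge2$, and we now take $r=d$. Step 3, with $m^{d/(d-1)}$ in place of $m$, gives
\[
\Tr T^d\le\Big(\int_\T m^{d/(d-1)}\Big)^{d-1}\lesssim N^d
\]
by Lemma \ref{l:moment}, since $\frac d{d-1}\le\frac32$. Consequently
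\[
\|\varrho_\lambda\|_{L^1_tL^{d/(d-2)}_x}\le\|\varrho_\lambda\|_{L^{d/(d-1)}_tL^{d/(d-2)}_x}\lesssim N\|\lambda\|_{\ell^{d/(d-1)}} .
\]
This is the required estimate at $C$. Proposition \ref{p:A} and Lemma \ref{l:convex} give the rest of the segment.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} R. C. Baker, C. Chen and I. E. Shparlinski, \emph{Bounds on the norms of maximal operators on Weyl sums}, arXiv:2107.13674.

\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

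\bibitem{Fi} H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{FS} R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem{HR} S. Hadama and A. Rout, \emph{Applications of renormalisation to orthonormal Strichartz estimates and the NLS system on the circle}, arXiv:2604.00252.

\bibitem{HT} S. Hadama and S. Toyoshima, \emph{Endpoint orthonormal Strichartz estimates}, arXiv:2608.21823.

\bibitem{JXZ} H. Ji, L. Xu and A. Zhang, \emph{Almost-orthogonal Strichartz estimates and radial improvements}, arXiv:2609.30726.

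\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{N} S. Nakamura, \emph{The orthonormal Strichartz inequality on torus}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1455--1476; arXiv:1801.08309.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Math. Surveys Monogr. 120, Amer. Math. Soc., 2005.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{WZZ} X. Wang, A. Zhang and C. Zhang, \emph{Strichartz estimates for orthonormal systems on compact manifolds}, arXiv:2503.08504.

\bibitem{W} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

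\end{thebibliography}

\end{document}
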